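\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbf E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks[1]
\title[Hardy inequalities on arbitrary lattices]{Hardy inequalities on arbitrary lattices:\\ a universal dimensional transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the cubic lattice, the sharp inverse-square Hardy coefficient is known to equal the Euclidean one up to dimension eight and no further. We show that no change of lattice or of nonnegative weights removes this barrier. From dimension nine, every symmetric translation-invariant discretization of the Dirichlet energy with nonnegative weights, of any range, has a strictly smaller coefficient. In dimensions three to six, by contrast, every nearest-neighbour energy on every lattice that carries one retains the Euclidean coefficient. Both ranges are optimal. In dimensions seven and eight the answer depends on the lattice and its weights; for example, the coefficient is lost on $E_8$. The obstruction comes from writing the energy of a critical profile through theta functions and using their positive definiteness.
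\end{abstract}

\maketitle

\section{Introduction}

The Hardy inequality
\[
 \int_{\R^N}|\nabla f|^2\dd x\geq A_N\int_{\R^N}\frac{|f|^2}{|x|^2}\dd x,
 \qquad A_N=\frac{(N-2)^2}{4},\qquad N\geq3,
\]
identifies the strongest inverse-square attraction that the Laplacian can support. A difference approximation of the Laplacian may support less. Since the inequality is scale invariant, refining the mesh does not repair such a loss.

Alpay and Lizama have settled the comparison for the standard energy on $\Z^N$: the discrete coefficient equals $A_N$ exactly for $N\leq8$ \cite{AlpayEarly,Alpay,LizamaEarly,LizamaFull}. Lizama \cite{LizamaPositive} found a second transition on the positive integer lattice. That paper asks which features of a discretization decide whether a sharp constant survives, and calls for a theory that covers general symbols. The results just cited all concern the cubic stencil. They leave open whether the number eight belongs to that stencil, and whether a better lattice or a wider stencil could do more.

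We answer these questions for all lattices and all symmetric nonnegative stencils. The barrier at dimension nine is common to all of them. Among nearest-neighbour energies, the dimension alone decides the comparison, except in dimensions seven and eight.

\subsection{The problem and its dimensional classification}

Let $\Lambda\subset\R^N$ be a lattice of full rank. An even function $\mu:\Lambda\setminus\{0\}\to[0,\infty)$ makes $(\Lambda,\mu)$ an \emph{admissible pair} if
\begin{equation}\label{eq:consistent}
 \sum_v\mu(v)(v\cdot\xi)^2=2|\xi|^2\qquad(\xi\in\R^N).
\end{equation}
This says that $L_\mu u(x)=\sum_v\mu(v)(u(x)-u(x+v))$ agrees with $-\Delta$ on quadratic polynomials. The support of $\mu$ may be infinite; its elements are called \emph{steps}. After a linear change of variables, every symmetric random walk on $\Z^N$ with finite nondegenerate covariance gives an admissible pair. Put
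\[
 \mathcal E(u)=\frac12\sum_{x\in\Lambda}\sum_v\mu(v)|u(x+v)-u(x)|^2,\qquad
 \mathcal D(u)=\sum_{x\ne0}\frac{|u(x)|^2}{|x|^2},
\]
and let $C(\Lambda,\mu)$ be the infimum of $\mathcal E/\mathcal D$ over finitely supported $u\neq0$ with $u(0)=0$. One always has $C(\Lambda,\mu)\leq A_N$.

We call the pair \emph{nearest-neighbour} if all steps are shortest nonzero vectors of $\Lambda$. Every eutactic lattice carries such a pair. This includes every lattice with irreducible symmetry group and, by Voronoi's theorem, every locally densest lattice packing \cite{Martinet}. The face-centred and body-centred cubic lattices, the irreducible root lattices and their duals, and the Leech lattice are examples.

\begin{theorem}\label{thm:main}
Let $N\geq3$.
\begin{enumerate}
\item If $N\geq9$, then $C(\Lambda,\mu)<A_N$ for every admissible pair.
\item If $N\leq6$, then $C(\Lambda,\mu)=A_N$ for every nearest-neighbour pair.
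\item If $N=7$ or $N=8$, then both equality and strict inequality occur among nearest-neighbour pairs.
\end{enumerate}
Hence some admissible pair retains $A_N$ if and only if $N\leq8$, and every nearest-neighbour pair retains it if and only if $N\leq6$.
\end{theorem}

Equality in (3) is Alpay's theorem that $\Z^7$ and $\Z^8$, with unit weights on the vectors $\pm e_j$, have coefficients $25/4$ and $9$ \cite[Theorem~2.1]{Alpay}. This is the only recent result that we use. The size of the coefficient in high dimension is also independent of the lattice.

\begin{theorem}\label{thm:large}
Every nearest-neighbour pair in dimension $N\geq3$ satisfies
\[
 (\sqrt{2N}-2)^2\leq C(\Lambda,\mu)\leq2N.
\]
\end{theorem}

\subsection{The mechanism and its spectral meaning}

The weight $|x|^{-2}$ is a compact multiplier on $\ell^2(\Lambda\setminus\{0\})$. Therefore $L_\mu-A_N|x|^{-2}$ has a negative eigenvalue exactly when $C(\Lambda,\mu)<A_N$. On the lattice of mesh $h$ this eigenvalue is multiplied by $h^{-2}$. By Theorem~\ref{thm:main}, in dimension at least nine the bottom of the spectrum tends to $-\infty$ under refinement for every admissible scheme, although the continuous operator is nonnegative.

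For $N\geq12$ a point mass already violates the inequality. The difficulty lies in dimensions nine to eleven, where a test function must be evaluated on an unknown lattice with unknown weights. We decompose a critical profile into Gaussians. Its energy then involves theta functions shifted along the steps. Poisson summation bounds each shift by a quadratic expression in the step, and \eqref{eq:consistent} averages that expression exactly. What remains is linear in the unshifted theta function of $\Lambda$. Monotonicity removes the unknown density of the lattice, and a logarithmic mean controls the unknown step lengths. One explicit inequality is left in each dimension.

\subsection{Related work, contribution and perspective}

Gupta \cite{Gupta} showed that the coefficient on $\Z^N$ has order $N$. It is asymptotic to $2N$ \cite{GuptaAsymptotic,HuangYe}, and Lizama \cite{LizamaProduct} obtains the error $O(\sqrt N)$ while treating coordinate boundaries. For general random walks, Hake, Keller and Pogorzelski \cite{HKP} construct optimal Hardy weights, following \cite{KPP}; see also \cite{KellerLemm}. Under a moment condition these weights are asymptotic to $A_N|x|^{-2}$. That behaviour at infinity does not decide the global comparison.

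Several of our tools come from earlier work. Lizama \cite{LizamaFull} expresses the defect of the critical power on $\Z^N$ through the Jacobi theta function. Our use of Poisson summation is in the spirit of Cohn and Elkies \cite{CohnElkies}, and the inequality $K_v\geq0$ below is due to Banaszczyk \cite{Banaszczyk}. Section~\ref{sec:low} follows the method of reciprocal edge fields and affine minorants of \cite{Alpay}. We need fields that work for every real squared radius at least one, because shell-by-shell corrections are unavailable on a general lattice. The proof of Theorem~\ref{thm:large} combines the exchange of the two operators in \cite[Section~2]{LizamaPositive} with powers of the symbol, as used in \cite{HuangYe}.

Section~\ref{sec:gauss} sets up the Gaussian formulation. Sections~\ref{sec:loss}, \ref{sec:middle} and~\ref{sec:low} prove parts (1), (3) and (2) of Theorem~\ref{thm:main}, respectively; Section~\ref{sec:low} also proves Theorem~\ref{thm:large}. Sections~\ref{sec:loss} and~\ref{sec:middle} end with comparisons between explicit incomplete gamma integrals, whose values we list.

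\section{A Gaussian formulation}\label{sec:gauss}

This section turns the Hardy inequality with coefficient $A_N$ into a linear inequality for a theta function.

\subsection{Normalization and elementary bounds}

Replacing $(\Lambda,\mu)$ by $(t\Lambda,t^{-2}\mu(\cdot/t))$ does not change the coefficient. We therefore assume throughout that $\sum_v\mu(v)=2N$. Write $\av{\cdot}$ for the average over $v$ with weights $\mu(v)/(2N)$, and put $l=|v|^2$. By \eqref{eq:consistent},
\begin{equation}\label{eq:averages}
 \av l=1,\qquad \av{(x\cdot v)^2}=|x|^2/N.
\end{equation}
For a nearest-neighbour pair, all steps now have length one. Set $\nu=N/2$ and $\beta=(N-2)/4$, so that $A_N=4\beta^2$.

\begin{lemma}\label{lem:elementary}
One has $C(\Lambda,\mu)\leq\min\{A_N,2N\}$. Moreover $|x|^2\geq C(\Lambda,\mu)/(2N)$ for every $x\in\Lambda\setminus\{0\}$, and $\mu(v)|v|^2\leq1$ for every $v$.
\end{lemma}

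\begin{proof}
Test with $u(x)=f(\varepsilon x)$, where $f\in C_c^\infty(\R^N\setminus\{0\})$. The mean value inequality gives $\varepsilon^{N-2}\sum_x|u(x+v)-u(x)|^2\leq C_f|v|^2$ for $\varepsilon\leq1$. By dominated convergence in $v$ and \eqref{eq:consistent}, the quotient tends to the Euclidean quotient of $f$. Hence $C(\Lambda,\mu)\leq A_N$. The point mass at $x$ has quotient $2N|x|^2$, and some step has $l\leq1$. Finally, take $\xi=v$ in \eqref{eq:consistent} and keep only the terms $\pm v$.
\end{proof}

Let $\tau\in(0,1)$ have probability density proportional to $[\tau(1-\tau)]^{\beta-1}$, with expectation $\Ex$. Put $y=\tau-\frac12$ and $p=\tau(1-\tau)=\frac14-y^2$. The beta integral gives, with $m_j=\Ex p^j$,
\begin{equation}\label{eq:moments}
 m_{j+1}=\frac{N-2+4j}{4(N+4j)}\,m_j,\qquad
 \Ex y^{2j+2}=\frac{2j+1}{2(N+4j)}\,\Ex y^{2j}.
\end{equation}
We shall use the three decreasing functions
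\[
 \varphi(s)=\Ex e^{-sp},\qquad \chi(s)=\Ex e^{-s\tau},\qquad
 \psi(s)=\frac2{\pi^2}\Ex\bigl[\sin^2(\pi\tau)e^{-sp}\bigr].
\]
The product formula for the cosine shows that $\log(\sin(\pi\tau)/4p)=\sum_{j\geq1}\log(1-4y^2/(2j+1)^2)$. This is concave in $y^2$, has slope $4-\pi^2/2<-0.9$ at zero, and equals $\log(\pi/4)>-1/4$ at $y^2=1/4$. Thus
\begin{equation}\label{eq:sine}
 16p^2e^{-2y^2}\leq\sin^2(\pi\tau)\leq16p^2e^{-1.8y^2}\leq16p^2.
\end{equation}

\subsection{The critical profile}

The test function will be supported on a set $X$ of one of two kinds.
\begin{itemize}
\item[(L)] $X=\Lambda\setminus\{0\}$. We put $\overline X=\Lambda$ and $\iota=1$.
\item[(C)] $X$ is a nonzero coset of a sublattice of finite index that contains all steps. The steps have length one, and $2x\cdot v\in\Z$ for $x\in X$ and every step $v$. We put $\overline X=X$ and $\iota=0$.
\end{itemize}
Case (C) is needed only in dimension seven. For $\sigma>0$ define
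\[
 \Theta(\sigma,z)=\sum_{x\in\overline X}e^{-\sigma|x+z|^2},\qquad
 \Theta=\Theta(\sigma,0),\qquad T=\Theta-\iota,\qquad Z=\sigma^\nu\Theta.
\]
Let $Z_0$ be $\pi^\nu$ times the density of $\overline X$. Poisson summation gives
\begin{equation}\label{eq:poisson}
 \Theta(\sigma,z)=Z_0\sigma^{-\nu}+O(1)\qquad(0<\sigma\leq1),
\end{equation}
uniformly in $z$. In particular $Z(0+)=Z_0$. Fix $c\geq0$ and set
\begin{gather*}
 W=\sigma^{\nu-2}e^{-c\sigma},\qquad P=\frac{A_N}{N}\int_0^\sigma W,\qquad f_0=\frac{N+2}{N^2},\\
 \mathfrak e=2T-2\Bigl\langle\sum_{x\in X,\ x+v\in X}\Ex e^{-\sigma((1-\tau)|x|^2+\tau|x+v|^2)}\Bigr\rangle.
\end{gather*}
Convexity of the exponential gives $0\leq\mathfrak e\leq2T$. The identity
$(1-\tau)|x|^2+\tau|x+v|^2=|x+\tau v|^2+pl$ gives
\begin{equation}\label{eq:e}
 \mathfrak e=2\Theta-2\bigl\langle\Ex[e^{-\sigma lp}\,\Theta(\sigma,\tau v)]\bigr\rangle
 +\iota\bigl(4\av{\chi(\sigma l)}-2\bigr).
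\end{equation}
The last term accounts for the omitted points $x=0$ and $x=-v$.

\begin{lemma}\label{lem:critical}
If $C(\Lambda,\mu)=A_N$, then
\begin{equation}\label{eq:critical}
 0\leq f_0Z_0+\int_0^\infty(W\mathfrak e-PT)\dd\sigma.
\end{equation}
\end{lemma}

\begin{proof}
For $\gamma>\beta$ let $h(x)=(|x|^2+c)^{-\gamma}$ on $X$, and $h=0$ elsewhere. Then $\mathcal D(h)<\infty$. Testing with $(h-\eta)_+$ and letting $\eta\downarrow0$ gives $\mathcal E(h)\geq A_N\mathcal D(h)$.

A subscript $\gamma$ will indicate that $\beta$ is replaced by $\gamma$ in the law of $\tau$, and that $W$ is replaced by $W_\gamma=\sigma^{2\gamma-1}e^{-c\sigma}$. The constant $A_N$ is kept. Multiplying two gamma integrals gives, for $x,x'\in X$,
\[
 \Gamma(2\gamma)h(x)h(x')=\int_0^\infty W_\gamma\,\Ex_\gamma e^{-\sigma((1-\tau)|x|^2+\tau|x'|^2)}\dd\sigma.
\]
The resulting integrand for $(h(x)-h(x'))^2$ is nonnegative, so we may sum under the integral. Using also $|x|^{-2}=\int_0^\infty e^{-t|x|^2}\dd t$, we obtain
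\[
 \Gamma(2\gamma)\mathcal E(h)=N\int_0^\infty W_\gamma\mathfrak e_\gamma\dd\sigma,\qquad
 \Gamma(2\gamma)A_N\mathcal D(h)=N\int_0^\infty P_\gamma T\dd\sigma.
\]
Hence $\int_0^\infty(W_\gamma\mathfrak e_\gamma-P_\gamma T)\geq0$.

Let $\gamma\downarrow\beta$. On $[1,\infty)$ dominated convergence applies. On $(0,1)$ use \eqref{eq:poisson}, \eqref{eq:e}, and $\av{1-\Ex_\gamma e^{-\sigma lp}}\leq\sigma\Ex_\gamma p=\sigma\gamma/(4\gamma+2)$. They give
\[
 W_\gamma\mathfrak e_\gamma-P_\gamma T=g(\gamma)Z_0\sigma^{2\gamma-\nu}+r_\gamma(\sigma),\qquad
 g(\gamma)=\frac\gamma{2\gamma+1}-\frac{\beta^2}{\nu\gamma},
\]
where $r_\gamma$ is bounded above, uniformly for $\gamma$ near $\beta$. Since $\nu=2\beta+1$, we have $g(\beta)=0$. The integral of the first term is $Z_0g(\gamma)/(2\gamma-2\beta)$, which tends to $Z_0g'(\beta)/2=f_0Z_0$. The remainder converges pointwise to $W\mathfrak e-PT$. The reverse Fatou lemma now proves \eqref{eq:critical}.
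\end{proof}

\subsection{Shifts along a step}

The next estimate replaces the shifted theta functions by quantities that \eqref{eq:averages} can average. Define
\[
 K_v=\sum_{x\in\overline X}\bigl(|v|^2-2\sigma(x\cdot v)^2\bigr)e^{-\sigma|x|^2},\qquad
 k=\sigma^{-\nu}\bigl(P-2(1-\varphi(\sigma))W\bigr).
\]
By \eqref{eq:averages},
\begin{equation}\label{eq:K}
 \av{K_v}=\frac{Z'}{\nu\sigma^{\nu-1}}.
\end{equation}

\begin{lemma}\label{lem:shift}
In both cases,
\begin{equation}\label{eq:pointwise}
 W\mathfrak e-PT\leq-kZ+\sigma W\av{\psi(\sigma l)K_v}
 +\iota\bigl(P-2W+4W\av{\chi(\sigma l)}\bigr).
\end{equation}
In case \textup{(L)} one also has $K_v\geq0$, so $Z$ is nondecreasing.
\end{lemma}

\begin{proof}
The second derivative of $\tau\mapsto\Theta(\sigma,\tau v)$ at zero is $-2\sigma K_v$. We claim that
\begin{equation}\label{eq:shift}
 \Theta(\sigma,\tau v)\geq\Theta-\frac{\sigma}{\pi^2}\sin^2(\pi\tau)K_v.
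\end{equation}
In case (L), Poisson summation gives $\Theta(\sigma,\tau v)=\sum_{j\geq0}c_j\cos(2\pi j\tau)$ with $c_j\geq0$. Thus $\sigma K_v=2\pi^2\sum_j j^2c_j\geq0$. The claim follows from $1-\cos(2\pi j\tau)\leq2j^2\sin^2(\pi\tau)$.

In case (C), split $X$ into lines parallel to $v$. Each line contributes a positive multiple of $\vartheta(t+\tau)$, where $\vartheta(t)=\sum_{j\in\Z}e^{-\sigma(j+t)^2}$ and $2t\in\Z$. By Jacobi's product formula, $\vartheta(t)$ is a product of positive increasing affine functions of $\cos(2\pi t)$. It is therefore convex in that variable. For $2t\in\Z$ we have $\cos2\pi(t+\tau)=\pm(1-2\sin^2\pi\tau)$. Hence $\Theta(\sigma,\tau v)$ is convex in $\sin^2(\pi\tau)$, and \eqref{eq:shift} is its tangent inequality at zero.

Insert \eqref{eq:shift} into \eqref{eq:e}. Jensen's inequality gives $\av{\varphi(\sigma l)}\geq\varphi(\sigma)$, and \eqref{eq:pointwise} follows.
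\end{proof}

\section{Loss of the coefficient from dimension nine}\label{sec:loss}

In this section $N\geq8$, we are in case (L), and $c=1/2$. We first derive a necessary condition for equality and then show that no pair meets it when $N\geq9$.

\subsection{Removing the density}

Integration by parts gives
\begin{equation}\label{eq:Pseries}
 \frac PW=2m_1\sigma\Bigl(1+\frac\sigma N+\frac{\sigma^2}{N(N+2)}+\frac{\sigma^3}{N(N+2)(N+4)}+\cdots\Bigr).
\end{equation}
Bounding $\varphi$ below by its cubic Taylor polynomial, we find
\begin{equation}\label{eq:klower}
 e^{\sigma/2}k\geq m_2-\frac{m_3}3\sigma
 +\frac{N-2}{2N^2}\Bigl(1+\frac\sigma{N+2}+\frac{\sigma^2}{(N+2)(N+4)}\Bigr).
\end{equation}
We also have $\varphi\geq\varphi_-$ everywhere and $\chi\leq\chi_+$ on $[0,9/2]$, where
\[
 \varphi_-=e^{-\sigma/4}\Bigl(1+\frac\sigma{2N}+\frac{3\sigma^2}{8N(N+4)}\Bigr),\qquad
 \chi_+=e^{-\sigma/2}\Bigl(1+\frac{\sigma^2}{4N}+\frac{\sigma^4}{28N(N+4)}\Bigr).
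\]
To see this, expand $\Ex e^{\sigma y^2}$ and $\Ex\cosh(\sigma y)$ by \eqref{eq:moments}. In the second series the quartic term is $\sigma^4/(32N(N+4))$, and each later term is at most $1/8$ of the preceding one.

The spread of the step lengths is measured by
\[
 H=-\av{\log l}\geq0.
\]
Since $s^2\chi''(s)\leq\sup_{t>0}t^2e^{-t}=4e^{-2}$, the function $l\mapsto\chi(\sigma l)+4e^{-2}\log l$ is concave. Therefore
\begin{equation}\label{eq:entropy}
 \av{\chi(\sigma l)}\leq\chi(\sigma)+4e^{-2}H.
\end{equation}

\begin{proposition}\label{prop:criterion}
Let $0<\sigma_1\leq\sigma_2\leq9/2$, and let $B\in C^1[0,\sigma_2]$ satisfy
\begin{gather}
 \nu B(\sigma)\geq e^{-\sigma/2}\psi(\sigma l)\quad\text{on $[0,\sigma_2]$, for every step},\label{eq:B1}\\
 k+B'\geq0\quad\text{on }(0,\sigma_1),\qquad B(\sigma_1)+\int_0^{\sigma_1}k\geq f_0.\label{eq:B2}
\end{gather}
Define
\begin{align*}
 \rho&=P-2W+\mathbf 1_{(\sigma_1,\sigma_2)}\,(2W\varphi_-+\sigma^\nu B'),\qquad
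 \mathsf c=16e^{-2}\int_0^{\sigma_2}W,\\
 \mathsf a&=\int_0^{\sigma_1}(P-2W)+4\int_0^{\sigma_2}W\chi_+
 +\Bigl[\sigma_1^\nu B(\sigma_1)+\nu\int_{\sigma_1}^{\sigma_2}\sigma^{\nu-1}B\Bigr]
 -2\int_{\sigma_1}^{\sigma_2}W\varphi_-.
\end{align*}
If $C(\Lambda,\mu)=A_N$, then
\begin{equation}\label{eq:criterion}
 \int_{\sigma_1}^\infty\rho\,T\dd\sigma-\sigma_2^\nu B(\sigma_2)T(\sigma_2)\leq\mathsf a+\mathsf cH.
\end{equation}
\end{proposition}

\begin{proof}
On $(0,\sigma_2)$, combine \eqref{eq:pointwise} with $K_v\geq0$, \eqref{eq:B1}, \eqref{eq:K} and \eqref{eq:entropy}. This gives
\[
 W\mathfrak e-PT\leq-kZ+BZ'+P-2W+4W\chi_++16e^{-2}HW.
\]
On $(\sigma_2,\infty)$ use $\mathfrak e\leq2T$. Insert both bounds into \eqref{eq:critical} and integrate $BZ'$ by parts:
\begin{align*}
 0\leq{}&(f_0-B(0))Z_0-\int_0^{\sigma_2}(k+B')Z+B(\sigma_2)Z(\sigma_2)\\
 &+\int_0^{\sigma_2}(P-2W+4W\chi_+)+\mathsf cH-\int_{\sigma_2}^\infty\rho\,T.
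\end{align*}
Since $Z\geq Z_0$, condition \eqref{eq:B2} implies
\[
 (f_0-B(0))Z_0\leq\int_0^{\sigma_1}(k+B')Z.
\]
This removes the density $Z_0$. On $(\sigma_1,\sigma_2)$ we have $(k+B')Z\geq\rho(1+T)$, and $Z(\sigma_2)=\sigma_2^\nu(1+T(\sigma_2))$. After an integration by parts in $\int\sigma^\nu B'$, the terms containing neither $T$ nor $H$ add up to $\mathsf a$.
\end{proof}

\subsection{The three remaining dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
If $N\geq12$, then $2N<A_N$ and Lemma~\ref{lem:elementary} applies. Let $N\in\{9,10,11\}$ and suppose that $C(\Lambda,\mu)=A_N$. The same lemma gives
\[
 l\geq l_0:=49/72\quad\text{for every step},\qquad\text{hence }H<0.39.
\]
We apply Proposition~\ref{prop:criterion} with
\[
 \sigma_1=2.9,\qquad\sigma_2=4,\qquad B=B_0e^{-9\sigma/14},\qquad B_0=\frac{32m_2}{\nu\pi^2}<0.03.
\]

\emph{The hypotheses.}
Use \eqref{eq:sine}, the chord bound $e^{-sp}\leq1-4p+4pe^{-s/4}$, and $4m_3/m_2\geq15/17$. They give
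\[
 \psi(\sigma l)\leq\nu B_0\Bigl(\frac2{17}+\frac{15}{17}e^{-\sigma l_0/4}\Bigr).
\]
The bracket is log-convex in $\sigma$ and equals one at zero. At $\sigma=4$ it is less than $0.5645$, which is less than $e^{-4/7}$. So it is at most $e^{-\sigma/7}$ on $[0,4]$, and \eqref{eq:B1} holds.

By \eqref{eq:klower}, $k\geq0.081e^{-\sigma/2}$ in all three dimensions, while $|B'|\leq0.02e^{-\sigma/2}$. For $N=10,11$ we get $\int_0^{2.9}k>0.123>f_0$. For $N=9$, \eqref{eq:klower} gives $e^{\sigma/2}k\geq0.08434+0.0009\sigma+0.0003\sigma^2$, and so
\[
 B(2.9)+\int_0^{2.9}k>0.00459+0.13149>\frac{11}{81}=f_0.
\]
This proves \eqref{eq:B2}.

\emph{A lower bound for the theta function.}
The function $F(\sigma)=e^\sigma T(\sigma)/(2N)$ is a sum of exponentials, hence convex. Since $\mu(v)|v|^2\leq1$, keeping only the steps in $T$ gives $F(\sigma)\geq\av{le^{\sigma(1-l)}}$. As a function of $t=-\log l$, the expression $le^{\sigma(1-l)}$ has second derivative of the sign of $(\sigma l-1)^2-\sigma l$. This is positive for $\sigma\geq4$ and $l\geq l_0$. The tangent at $t=0$ therefore yields
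\begin{equation}\label{eq:F}
 F(\sigma)\geq1+(\sigma-1)H\qquad(\sigma\geq4).
\end{equation}

\emph{The boundary term.}
The left-hand side of \eqref{eq:criterion} is $\int F\dd\omega$, where
\[
 \mathrm d\omega=2Ne^{-\sigma}\rho\,\mathbf 1_{(2.9,\infty)}\dd\sigma-\omega_*\delta_4,\qquad
 \omega_*=2Ne^{-4}4^\nu B(4)<0.28\cdot2Ne^{-4}W(4).
\]
By \eqref{eq:Pseries}, $P/W\geq0.388\sigma+0.037\sigma^2+0.0028\sigma^3$. On $(2.9,4)$ we have $2\varphi_-\geq0.73$ and $\sigma^\nu|B'|\leq0.18W$. Consequently $\rho>0$ on $(2.9,\infty)$, and
\[
 \rho\geq0.48W\ \text{ on }(3.5,4),\qquad
 \rho\geq\bigl(0.32+0.8(\sigma-4)\bigr)W\ \text{ on }(4,\infty).
\]
The function $e^{-\sigma}W$ decreases on $(3.5,4)$. For $\sigma>4$ it is at least $e^{-4}W(4)e^{-3(\sigma-4)/2}$. Hence the density of $\omega$ exceeds $\omega_*$ almost everywhere on $(3.5,4.5)$.

Replace $\delta_4$ by Lebesgue measure on $(3.5,4.5)$. This turns $\omega$ into a nonnegative measure. By convexity it does not increase the integral of $F$, and it preserves the two numbers
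\[
 \mathsf b_0=\int\mathrm d\omega,\qquad\mathsf b_1=\int(\sigma-1)\dd\omega.
\]
If $\mathsf b_1\geq3\mathsf b_0$, then Jensen's inequality and \eqref{eq:F} give
\[
 \int F\dd\omega\geq\mathsf b_0F(1+\mathsf b_1/\mathsf b_0)\geq\mathsf b_0+\mathsf b_1H.
\]
In that case \eqref{eq:criterion} implies
\begin{equation}\label{eq:final}
 \mathsf b_0-\mathsf a\leq(\mathsf c-\mathsf b_1)H.
\end{equation}

\emph{The constants.}
These four numbers depend only on $N$. After $P$ is removed by an integration by parts, they are finite combinations of elementary terms and of the integrals
\[
 \int_0^xt^{a-1}e^{-\lambda t}\dd t=x^ae^{-\lambda x}\sum_{j\geq0}\frac{(\lambda x)^j}{a(a+1)\cdots(a+j)},\qquad
 \int_0^\infty t^{a-1}e^{-\lambda t}\dd t=\frac{\Gamma(a)}{\lambda^a}.
\]
In the table, $\mathsf a$ is split into the four terms of its definition. Each $\mathsf b_j$ is split into the contributions of $P-2W$, of $2W\varphi_-$, and of the two terms containing $B$. Every number is correct to within $0.02$.
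\[
\begin{array}{c|l|l|c}
 N&\mathsf a&\mathsf b_0\text{ (first line)},\ \mathsf b_1\text{ (second line)}&\mathsf c\\ \hline
 9&-3.66+10.71+1.76-4.45=4.36&2.83+2.66-0.72=4.77&17.93\\
 &&13.48+6.27-1.97=17.78&\\ \hline
 10&-4.97+16.44+3.23-8.09=6.61&6.57+5.30-1.45=10.42&29.70\\
 &&32.46+12.56-3.97=41.05&\\ \hline
 11&-6.96+26.17+5.96-14.80=10.37&15.64+10.51-2.89=23.26&50.49\\
 &&79.83+25.06-7.99=96.90&
\end{array}
\]
In each dimension $\mathsf b_1>3\mathsf b_0$, $\mathsf b_0-\mathsf a>0.35$ and $\mathsf c-\mathsf b_1<0.2$. Since $0\leq H<0.39$, this contradicts \eqref{eq:final}.
\end{proof}

\section{Dimensions seven and eight}\label{sec:middle}

The cubic lattice retains $A_N$ in these dimensions \cite[Theorem~2.1]{Alpay}. The two examples below therefore complete the proof of Theorem~\ref{thm:main}(3).

\subsection{The lattice $E_8$}

Here the loss is caused by the large number of shortest vectors.

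\begin{proposition}\label{prop:eight}
Scale $E_8$ so that its $240$ shortest vectors have length one, and give each the weight $1/15$. Then $C(\Lambda,\mu)<A_8$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:criterion} with $\sigma_1=\sigma_2=9/2$ and $B=\frac5{16\pi^2}e^{-\sigma/2}$. We have $H=0$ and $m_2=5/128$, so \eqref{eq:B1} follows from \eqref{eq:sine}. By \eqref{eq:klower}, $k\geq\frac{11}{128}e^{-\sigma/2}$. Thus $k+B'\geq0$ and
\[
 B(9/2)+\int_0^{9/2}k>0.0033+0.1537>\frac5{32}=f_0.
\]
All remaining integrals are elementary, because $W=\sigma^2e^{-\sigma/2}$. They give
\[
 \mathsf a<-1.43+8.20+1.37=8.14,\qquad\sigma_2^4B(\sigma_2)<1.37,\qquad
 240\int_{9/2}^\infty(P-2W)e^{-\sigma}\dd\sigma>14.2.
\]
The theta series of $E_8$ is $T=240\sum_{j\geq1}\bigl(\sum_{d\mid j}d^3\bigr)e^{-j\sigma}$ \cite[Chapter~4]{ConwaySloane}. Hence $T\geq240e^{-\sigma}$ and $T(9/2)<3$. Also $P>2W$ on $(9/2,\infty)$ by \eqref{eq:Pseries}. The left-hand side of \eqref{eq:criterion} exceeds $14.2-4.11>8.14$, so equality with $A_8$ is impossible.
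\end{proof}

\subsection{A seven-dimensional lattice}

The second example uses a test function supported on a coset. Let $D_n$ be the lattice of vectors in $\Z^n$ with even coordinate sum.

\begin{proposition}\label{prop:seven}
The lattice $\Lambda=2^{-1/2}D_6\oplus\Z$ carries a nearest-neighbour pair with $C(\Lambda,\mu)<A_7$. The weights can be chosen positive on all shortest vectors.
\end{proposition}

\begin{proof}
Let $\Lambda'=2^{-1/2}(D_3\oplus D_3)\oplus\Z$, a sublattice of index two. Give weight $1/2$ to each of the $24$ unit vectors in its first two summands, and weight one to $\pm e_7$. This is a nearest-neighbour pair on $\Lambda$. It suffices to prove strict inequality for it. Indeed, a violating function of finite support still violates the inequality after $\mu$ is mixed with a small proportion of the admissible weights that equal $1/5$ on the $60$ unit vectors of $2^{-1/2}D_6$ and one on $\pm e_7$.

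Suppose that $C(\Lambda,\mu)=A_7$. The coset $X=\Lambda\setminus\Lambda'$ is of kind (C). Take $c=0$ and $B=\psi/\nu$. Lemmas~\ref{lem:critical} and~\ref{lem:shift}, with \eqref{eq:K} and an integration by parts, give
\begin{equation}\label{eq:seven}
 \int_0^\infty(k+B')Z\dd\sigma\leq(f_0-B(0))Z_0.
\end{equation}

\emph{The coefficients.}
Now $P=2m_1\sigma W$, so
\[
 k=2\Ex\Bigl[p^2\int_0^1(1-t)e^{-t\sigma p}\dd t\Bigr]=2\sum_{j\geq0}\frac{m_{j+2}(-\sigma)^j}{(j+2)!},\qquad
 m_2=\frac{45}{1232},\quad m_3=\frac{13}{60}m_2.
\]
Thus $k$ is convex. By \eqref{eq:sine} and $p\leq1/4$, it satisfies $k\geq\Ex[p^2e^{-\sigma p}]\geq-B'$. Its tangents at $0$ and at $4$ give, respectively,
\[
 \int_0^2k>0.06777,\qquad k\geq0.03485-0.001725\sigma\quad(\sigma\geq0).
\]
The lower bound in \eqref{eq:sine} gives $B(2)\geq32m_2e^{-1/2}/(\nu\pi^2)>0.02052$. The upper bound, followed by the chord bound in $p$ and $4m_4/m_3=17/19$, gives
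\[
 -B'\leq\frac{32m_3}{\nu\pi^2}\Bigl(\frac{17}{19}e^{-\sigma/4}+\frac2{19}e^{-0.45}\Bigr)
 \leq0.00656e^{-\sigma/4}+0.0005.
\]

\emph{The theta function.}
We have $Z_0=2\pi^{7/2}$ and
\[
 \Theta=\frac14\Bigl[\Bigl(\sum_{j\in\Z}e^{-\sigma j^2/2}\Bigr)^3
 -\Bigl(\sum_{j\in\Z}(-1)^je^{-\sigma j^2/2}\Bigr)^3\Bigr]^2\sum_{j\in\Z}e^{-\sigma j^2}.
\]
For $\sigma\leq2$ put $q=e^{-\pi^2/\sigma}<0.01$. Poisson summation in each factor gives
\[
 Z\geq Z_0(1-9q^{3/2})^2(1+2q)\geq Z_0.
\]
For all $\sigma$, the first four terms of the series give
\[
 Z\geq Z_*:=\sigma^{7/2}\bigl(36e^{-\sigma}+168e^{-2\sigma}+544e^{-3\sigma}+1088e^{-4\sigma}\bigr).
\]
Since $k+B'\geq0$, inequality \eqref{eq:seven} implies
\[
 \int_2^\infty(k+B')Z_*\dd\sigma\leq Z_0\Bigl(\frac9{49}-B(2)-\int_0^2k\Bigr)<10.5.
\]
On the other hand, the incomplete gamma series gives
\[
 \int_2^\infty Z_*>439,\qquad\int_2^\infty\sigma Z_*<1995,\qquad\int_2^\infty e^{-\sigma/4}Z_*<156.3.
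\]
The left-hand side therefore exceeds $0.03435\cdot439-0.001725\cdot1995-0.00656\cdot156.3>10.6$. This is a contradiction.
\end{proof}

\section{Lower bounds for nearest-neighbour energies}\label{sec:low}

In this section the steps have length one, and every nonzero lattice vector has length at least one. These two facts and \eqref{eq:consistent} are all that we use.

\subsection{Dimensions three to six}

We assign a weight to each end of an edge. For squared radii $n,m\geq1$, put $S=n+m$, $\delta=m-n$ and
\[
 \xi=\frac{\kappa S\delta}{G},\qquad w(n,m)=\frac{2\xi}{1+\xi}=\frac{2\kappa S\delta}{G+\kappa S\delta},
\]
with $\kappa$ and $G$ taken from the table. The other columns are explained in the proof.
\[
\begin{array}{c|c|c|c|c|c|c|c}
 N&\kappa&G&d_0&d_1&d_2&M&U\\ \hline
 3&\frac12&2S^2+\frac32\delta^2&8n^2+9n+4&9n+8&4&8&40n^2+15n-4\\
 4&1&2S^2+2\delta^2&8n^2+10n+5&10n+10&5&4&24n^2+6n-5\\
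 5&\frac32&2S^2+2+\frac52\delta^2&8n^2+11n+8&11n+12&6&8&56n^2+7n-24\\
 6&3&3S^2-3S+6+5\delta^2&12n^2+12n+14&18n+19&11&3&24n^2+6n-14
\end{array}
\]
Completing a square shows that $G>\kappa S|\delta|$, so $|\xi|<1$. For $|z|\leq n$ and $s=z^2$, define
\[
 f_n(s)=w(n,n+1+z)+w(n,n+1-z).
\]

\begin{lemma}\label{lem:minorant}
For $3\leq N\leq6$, all real $n\geq1$ and $0\leq s\leq n^2$,
\begin{equation}\label{eq:minorant}
 f_n(s)\geq f_n(0)-\frac s{4n}\Bigl(Nf_n(0)-\frac{A_N}n\Bigr).
\end{equation}
Moreover $Nf_n(0)>A_N/n$ and $f_1(0)<1$.
\end{lemma}

\begin{proof}
Put $b=2n+1$. For $m=n+1+z$ we have $S\delta=b+(b+1)z+z^2$ and $G+\kappa S\delta=d_0+d_1z+d_2z^2$. Let $Y=d_0+d_2s$ and $\Delta=Y^2-d_1^2s$. Then $\Delta>0$, since it is the product of the two denominators. Adding the fractions gives
\[
 f_n(0)=\frac{4\kappa b}{d_0},\qquad f_n(0)-f_n(s)=\frac{4\kappa sR}{d_0\Delta},\qquad
 R=(bd_2-d_0)Y+d_1\bigl((b+1)d_0-bd_1\bigr).
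\]
The last column of the table is $U=M(Nnb-\beta^2d_0/\kappa)$. It is positive for $n\geq1$, which is equivalent to $Nf_n(0)>A_N/n$. The four values of $f_1(0)$ are $2/7$, $12/23$, $2/3$ and $18/19$.

The left-hand side of \eqref{eq:minorant} minus the right-hand side equals
\[
 \frac{\kappa sQ}{Mn^2d_0\Delta},\qquad Q=U\Delta-4Mn^2R.
\]
The polynomial $Q$ is quadratic in $s$, with leading coefficient $Ud_2^2$. For any $\ell$ we can thus write
\[
 Q=U(d_2s-\ell)^2+L_1s+L_0.
\]
We list a choice of $\ell$ and the resulting coefficients, with $t=n-1$ and $r=n-2$.

For $N=3$ and $\ell=8n+5$,
\begin{align*}
 L_1&=344t^4+929t^3+991t^2+723t+285,\\
 L_0&=576t^5+4952t^4+14239t^3+17961t^2+10030t+1968.
\end{align*}
For $N=4$ and $\ell=10n+5$,
\[
 L_1=20n^2(8n^2-6n+5),\qquad L_0=16n^2(24n^3+40n^2-20n-25).
\]
For $N=5$ and $\ell=27n/2$,
\begin{align*}
 L_1&=136t^4+1857t^3+3261t^2+439t+51,\\
 4L_0&=4352t^5+15528t^4+34541t^3+62735t^2+47095t+1581.
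\end{align*}
For $N=6$, $n\geq2$ and $\ell=(41n+6)/2$,
\begin{align*}
 L_1&=(12r^2-18)^2+216r^3+(6r^2-44r+534),\\
 4L_0&=1128r^4+5658r^3+20402r^2+42368r+19872.
\end{align*}
In these cases $L_0$ and $L_1$ are positive, so $Q>0$.

It remains to treat $N=6$ and $1\leq n\leq2$. Here $s\leq n^2\leq3n-2$. With $\ell=33n-22$,
\begin{align*}
 L_0&=5244+30594t+15024t^2-30126t^3-15768t^4,\\
 L_0+(3n-2)L_1&=1248+9036t-5646t^2+234t^3+3096t^4+432t^5.
\end{align*}
Both are positive for $0\leq t\leq1$. The affine function $L_1s+L_0$ is therefore positive on $[0,3n-2]$, and again $Q>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
Let $x,x'$ be nonzero neighbours with squared norms $n,m$, and put $\alpha=(1-\xi)/(1+\xi)$. Exchanging $n$ and $m$ changes the sign of $\xi$. Hence
\[
 |u(x)-u(x')|^2-w(n,m)|u(x)|^2-w(m,n)|u(x')|^2=|\alpha^{1/2}u(x)-\alpha^{-1/2}u(x')|^2\geq0.
\]
An edge from $x$ to the origin contributes $|u(x)|^2$, so we set $w(1,0)=1$. Summing over the edges gives
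\[
 \mathcal E(u)\geq\sum_{x\ne0}V(x)|u(x)|^2,\qquad
 V(x)=N\bigl\langle w(n,|x+v|^2)+w(n,|x-v|^2)\bigr\rangle,\qquad n=|x|^2.
\]
Put $s=4(x\cdot v)^2$. If $x\ne\pm v$, then $|x\pm v|^2\geq1$ forces $s\leq n^2$, and the expression being averaged is $f_n(s)$. If $x=\pm v$, it is $1+w(1,4)>f_1(0)$, which exceeds the right-hand side of \eqref{eq:minorant}. That right-hand side is thus a lower bound for every step. Since $\av s=4n/N$, we obtain $V(x)\geq A_N/n$. Lemma~\ref{lem:elementary} supplies the reverse inequality for the coefficient.
\end{proof}

\subsection{High dimensions}

For the uniform estimate it is convenient to work on the dual torus.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The upper bound is in Lemma~\ref{lem:elementary}. Fourier series on $\R^N/2\pi\Lambda^*$ turn multiplication by $|x|^2$ into $-\Delta$. They turn $L_\mu$ into multiplication by
\[
 a(\theta)=\sum_v\mu(v)(1-\cos v\cdot\theta).
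\]
The steps have length one, so $\Delta a=2N-a$. Cauchy--Schwarz and \eqref{eq:consistent} give
\[
 |\nabla a|^2\leq2\sum_v\mu(v)\sin^2(v\cdot\theta)\leq4a.
\]
Let $\gamma=\sqrt{N/2}-1$ and $\lambda=\gamma(2N-4\gamma-4)>0$. The positive function $\Phi=(a+\varepsilon)^{-\gamma}$ satisfies
\[
 \frac{-\Delta\Phi}\Phi=\gamma\frac{2N-a}{a+\varepsilon}-\gamma(\gamma+1)\frac{|\nabla a|^2}{(a+\varepsilon)^2}
 \geq\frac\lambda{a+\varepsilon}-\gamma.
\]
The ground-state representation gives $-\Delta+\gamma\geq\lambda(a+\varepsilon)^{-1}$ as forms. Taking inverses and letting $\varepsilon\downarrow0$ yields $a\geq\lambda(-\Delta+\gamma)^{-1}$. Since $|x|\geq1$ for $x\ne0$,
\[
 \mathcal E(u)\geq\lambda\sum_x\frac{|u(x)|^2}{|x|^2+\gamma}\geq\frac\lambda{1+\gamma}\,\mathcal D(u)
 =(\sqrt{2N}-2)^2\,\mathcal D(u).\qedhere
\]
\end{proof}

\section{Further comparison problems}

Theorem~\ref{thm:main} locates both thresholds, but it does not list the nearest-neighbour pairs that retain the coefficient in dimensions seven and eight. Proposition~\ref{prop:criterion} is a necessary condition in dimension eight, and it shows that many short vectors work against equality. A full classification in these two dimensions remains open.

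Boundaries give a second problem. The positive integer lattice first loses its continuous coefficient at $N=3$, where the product of spheres in \cite{LizamaPositive} has dimension $3N=9$. For a chamber of a reflection group, the corresponding effective dimension is $N$ plus twice the number of reflections. We do not know whether effective dimension nine is a barrier for all nearest-neighbour energies on such chambers.

Finally, our argument depends on $\mu\geq0$. Schemes of higher order have weights of both signs, and their equality ranges are not determined here.

\end{document}
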